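# A short construction of non-round mean convex λ-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Lai and Wei proved that for $n\ge2$ and $\lambda\ge4\sqrt{(n-1)/5}$ there is an embedded mean convex $\lambda$-hypersurface in $\mathbb R^{n+1}$ that is diffeomorphic to $\mathbb S^n$ but is not round. We give a short, self-contained proof based on one monotone quantity. It works in the larger range $\lambda>2\sqrt{(n-1)/3}$.

## 1. Introduction

A closed embedded hypersurface $\Sigma^n\subset\mathbb R^{n+1}$ is a *$\lambda$-hypersurface* [5, 12] if

$$H+\langle X,\nu\rangle=\lambda. \tag{1}$$

Here $X$ is the position vector, $\nu$ is the inward unit normal, and $H$ is the sum of the principal curvatures, positive on round spheres.

**Known results.** For $\lambda=0$, a closed embedded solution is round if it is mean convex (Huisken [11]), or if it is a 2-sphere (Brendle [2]). For $-2/\sqrt{n+2}<\lambda<0$, Cheng, Lai and Wei [3] constructed convex non-round examples. For $\lambda>0$, the best result I know of is their theorem [4]: non-round embedded mean convex spheres exist whenever $\lambda\ge4\sqrt{(n-1)/5}$. I know of no other proof of it. Since $2/\sqrt3<4/\sqrt5$, the following statement contains it.

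**Theorem.** *Let $n\ge2$ and $\lambda>2\sqrt{(n-1)/3}$. There is a smooth compact embedded $\lambda$-hypersurface $\Sigma\subset\mathbb R^{n+1}$ with $H>0$ that is diffeomorphic to $\mathbb S^n$, is not convex, and is not isometric to a round sphere.*

**What is new.** Besides the larger range, the contribution is the proof. As in [4], we shoot a profile curve from a waist of radius $\delta$. The argument in [4] then requires:

- a classification of the successive arcs of profile curves into types, with estimates at their endpoints and at infinity;
- a second shooting family, defined by a singular initial value problem on the axis;
- Heilman's rigidity theorem for convex $\lambda$-hypersurfaces [9];
- a blow-up analysis as $\delta\to0$, taken from an earlier paper.

All of these are replaced here by the sign of one decreasing energy $E$. A profile can form a neck only while $E>0$, and until then it is a bounded graph. A profile with a thin waist loses its energy before it can form a neck, whereas a profile near the cylinder does form one. The borderline profile closes up. The only outside results used are basic ODE theory and interior Schauder regularity.

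**Credit.** The shooting family, the linearization at the cylinder, and the idea of examining a minimum point of $H$ come from [4]. The energy is a Gaussian version of the classical first integral for rotational hypersurfaces of constant mean curvature (see [10]). Qi [13] recently used that first integral perturbatively for $\lambda$-self-expanders. A logarithmic form of identity (4) below appears in [4, §3], following Drugan [6], where it serves to keep certain curves off the axis. Shooting with a decreasing energy is a standard method for radial semilinear equations [1].

## 2. The profile equation and its energy

Fix $n$ and $\lambda$ as in the Theorem, and put $m=n-1$. For a positive function $u(x)$, let $\theta=\arctan u'$. The hypersurface $X=(x,u(x)\omega)$, $\omega\in\mathbb S^{m}$, has inward normal $\nu=(\sin\theta,-\omega\cos\theta)$. Its principal curvatures are $\cos\theta/u$, with multiplicity $m$, and $\kappa=-\theta'\cos\theta$. Thus (1) reads

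$$H=\frac{m\cos\theta}{u}+\kappa=\lambda+u\cos\theta-x\sin\theta, \tag{2}$$

or equivalently

$$\theta'=\frac{u''}{1+u'^2}=xu'+\frac mu-u-\lambda\sqrt{1+u'^2}. \tag{3}$$

Let $u_\delta$ be the maximal positive solution of (3) with $u_\delta(0)=\delta$ and $u_\delta'(0)=0$. It is even, by uniqueness.

The function $g(r)=m/r-r-\lambda$ is strictly decreasing on $(0,\infty)$ and has one zero, $c$. The solution $u_c\equiv c$ is the cylinder.

Now let $0<\delta<c$ and $u=u_\delta$. At a critical point of $u$ we have $u''=g(u)$, and $u\ne c$ by uniqueness. So every critical point is either a nondegenerate minimum with $u<c$ or a nondegenerate maximum with $u>c$. The point $x=0$ is a minimum. Call a local minimum at a point $x>0$ a **neck**, and set

$$A=\{\delta\in(0,c): u_\delta\text{ has a neck}\}.$$

Nondegenerate minima persist under perturbation, so $A$ is open.

Define

$$w(r)=r^me^{-r^2/2},\qquad W(r)=\int_0^rw(t)\,dt,\qquad G=w-\lambda W.$$

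Since $G(0)=0$ and $G'=wg$, the function $G$ is positive and strictly increasing on $(0,c]$. The **energy** of $u$ is

$$E(x)=w(u)\cos\theta-\lambda W(u).$$

Using $u'=\tan\theta$ and (3), we compute

$$E'=w(u)\sin\theta\Big(\frac mu-u-\theta'-\frac{\lambda}{\cos\theta}\Big)=-x\,w(u)\,u'\sin\theta. \tag{4}$$

We will use three facts.

**(E1)** *For $x\ge0$, $E$ is nonincreasing, so $E\le E(0)=G(\delta)$.* This follows from (4), since $u'\sin\theta\ge0$.

**(E2)** *If $x_0$ is a neck, then $E>0$ on $[0,x_0]$.* Indeed $u(x_0)<c$, so $E(x_0)=G(u(x_0))>0$.

**(E3)** *Wherever $E\ge0$, we have $\cos\theta\ge\lambda u/n$.* Indeed $W(r)\ge e^{-r^2/2}r^n/n=rw(r)/n$.

## 3. The two ends of the shooting interval

**Lemma 1.** *If $\delta>0$ is small enough, then $\delta\notin A$.*

*Proof.* Let $\delta\in A$. The first positive critical point of $u_\delta$ is a maximum, so it has height greater than $c$ and precedes every neck. Hence $u_\delta$ begins by increasing from $\delta$ to $c$, and $E>0$ on this arc by (E2). Parametrize the arc by $r=u_\delta(x)\in(\delta,c]$. On it, $0<\theta<\pi/2$.

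By (E3), $dx/dr=\cot\theta\ge\cos\theta\ge\lambda r/n$. Therefore

$$x\ge\frac{\lambda}{2n}(r^2-\delta^2).$$

By (E1),

$$w(r)\sin\theta\ge w(r)(1-\cos\theta)=G(r)-E\ge G(r)-G(\delta)\ge0.$$

By (4), $dE/dr=-x\,w(r)\sin\theta$. The energy lost along the arc is at most the initial energy $G(\delta)$, so

$$G(\delta)\ \ge\ \int_\delta^c x\,w(r)\sin\theta\,dr\ \ge\ \frac{\lambda}{2n}\int_\delta^c(r^2-\delta^2)\big(G(r)-G(\delta)\big)\,dr.$$

As $\delta\to0$, the first expression tends to $0$ and the last tends to $\frac{\lambda}{2n}\int_0^cr^2G(r)\,dr>0$. So the inequality fails for small $\delta$. ∎

**Lemma 2.** *If $\delta<c$ is close enough to $c$, then $\delta\in A$.*

*Proof.* Put $a=m/c^2$. Then $\lambda=m/c-c=\sqrt m\,(\sqrt a-1/\sqrt a)$, so the hypothesis on $\lambda$ says exactly that $a>3$.

The function $v=\partial_\delta u_\delta|_{\delta=c}$ solves $v''-xv'+(a+1)v=0$, with $v(0)=1$ and $v'(0)=0$. Hence $z=v'$ satisfies

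$$z''-xz'+az=0,\qquad z(0)=0,\qquad z'(0)<0.$$

We use Sturm's comparison argument [8] with $h=x^3-3x$, which solves $h''-xh'+3h=0$. The function $\Omega=e^{-x^2/2}(zh'-z'h)$ satisfies

$$\Omega'=(a-3)e^{-x^2/2}zh,\qquad\Omega(0)=0,\qquad\Omega(\sqrt3)=6e^{-3/2}z(\sqrt3).$$

Suppose $z$ has no zero in $(0,\sqrt3)$. Then $z$ and $h$ are both negative there, so $\Omega'>0$. This contradicts $\Omega(\sqrt3)\le0=\Omega(0)$.

Suppose $z$ has no zero in $(\sqrt3,\infty)$. Replacing $z$ by $-z$ in this paragraph if necessary, assume $z>0$ there. Then $\Omega(\sqrt3)\ge0$ and $\Omega$ is strictly increasing on that interval. So $(z/h)'=-\Omega\,e^{x^2/2}/h^2\to-\infty$ as $x\to\infty$, which contradicts $z/h>0$.

Thus $z$ has at least two positive zeros. Its zeros are simple and $z'(0)<0$, so $z(x_1)>0>z(x_2)$ for some $0<x_1<x_2$. For $\delta$ near $c$, the solution $u_\delta$ exists on $[0,x_2]$, and

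$$u_\delta'(x_i)=(\delta-c)z(x_i)+o(|\delta-c|).$$

For $\delta$ slightly less than $c$, this gives $u_\delta'(x_1)<0<u_\delta'(x_2)$. Hence there is a neck between $x_1$ and $x_2$. ∎

## 4. The borderline profile reaches the axis

By Lemmas 1 and 2, $\delta_*=\inf A$ lies in $(0,c)$. Since $A$ is open, $\delta_*\notin A$. From now on let $u=u_{\delta_*}$, with maximal interval $(-b,b)$ and energy $E$.

**Lemma 3.** *We have $b<\infty$, and $u(x)\to0$ as $x\to b$.*

*Proof.* **Step 1: $E\ge0$ on $[0,b)$.** Choose $\delta_j\in A$ with $\delta_j\to\delta_*$, and let $x_j$ be a neck of $u_{\delta_j}$. By continuous dependence, $u_{\delta_j}\to u$ in $C^2$ on compact subsets of $(-b,b)$.

The $x_j$ cannot accumulate at a point of $(0,b)$. At such a point we would have $u'=0$ and $u''\ge0$, so it would be a neck of $u$. Nor can they accumulate at $0$. Indeed $u''(0)>0$, so for large $j$ we have $u_{\delta_j}''>0$, and hence $u_{\delta_j}'>0$, on a fixed interval $(0,\varepsilon]$.

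Therefore each $x\in[0,b)$ satisfies $x<x_j$ for large $j$. Applying (E2) to $u_{\delta_j}$ and passing to the limit gives $E(x)\ge0$.

By (E3), it follows that

$$u\sqrt{1+u'^2}\le n/\lambda\quad\text{on }[0,b). \tag{5}$$

Since $u$ has no neck, it has at most one positive critical point. So $u$ is monotone near $b$, and it has a limit $L\in[0,n/\lambda]$ there.

**Step 2: $b<\infty$.** Suppose $b=\infty$. Write (3) as

$$g(u)=\theta'-xu'+\lambda\big(\sqrt{1+u'^2}-1\big).$$

We have $|\theta|<\pi/2$ and $0\le\sqrt{1+u'^2}-1\le|u'|$. For large $T$ the function $u$ is monotone on $[T,2T]$, so

$$\Big|\frac1T\int_T^{2T}g(u)\,dx\Big|\le\frac\pi T+\Big(2+\frac\lambda T\Big)|u(2T)-u(T)|.$$

As $T\to\infty$, the right side tends to $0$. The left side tends to $|g(L)|$, where $g(0)=+\infty$. Hence $L=c$.

Since $u$ converges, $u'\to0$ along some sequence tending to infinity. Along that sequence $E\to G(c)>G(\delta_*)$, which contradicts (E1).

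**Step 3: $L=0$.** If $L>0$, then by (5) the pair $(u,u')$ stays in a compact subset of $(0,\infty)\times\mathbb R$ as $x\to b$. The solution would then extend past $b$, contradicting maximality. ∎

Since $u$ increases at first and tends to $0$, it has exactly one positive critical point $p$. We have $\theta>0$ on $(0,p)$ and $\theta<0$ on $(p,b)$.

## 5. Proof of the Theorem

Set $u(\pm b)=0$ and

$$\Sigma=\{(x,y)\in[-b,b]\times\mathbb R^n:\ |y|=u(x)\}.$$

This set is compact. Away from the poles $(\pm b,0)$, it is a smooth embedded solution of (1). By symmetry it suffices to consider $x\ge0$.

**Smoothness at the poles.** On $(p,b)$ use $r=u(x)$ as the variable, and write $x=f(r)$, with $f(0)=b$. Identity (4) says that

$$\frac{d}{dr}(w\cos\theta)=w\,(\lambda-f\sin\theta).$$

Since $w(0)=0$, integration gives

$$\frac{\cos\theta}{r}=\frac1{r\,w(r)}\int_0^rw(t)\big(\lambda-f(t)\sin\theta(t)\big)\,dt. \tag{6}$$

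As $r\to0$ we have $W(r)/(rw(r))\to1/n$. So the right side of (6) is bounded, which forces $\theta\to-\pi/2$. Using this in (6) gives

$$\frac{\cos\theta}{r}\to k:=\frac{\lambda+b}{n}.$$

By (2), $H\to\lambda+b=nk$, and hence $\kappa\to nk-mk=k$. Consequently

$$\frac{f'}{r}=\frac{\cot\theta}{r}\to-k,\qquad f''=\frac{\kappa}{\sin^3\theta}\to-k.$$

Near the pole, $\Sigma$ is the graph $x=F(y):=f(|y|)$. For $y\ne0$, the eigenvalues of $D^2F$ are $f''$ and $f'/r$. Thus $DF\to0$ and $D^2F\to-kI$ as $y\to0$, so $F$ is $C^2$ across $y=0$. By continuity it satisfies (1) there too:

$$-\operatorname{div}\frac{DF}{\sqrt{1+|DF|^2}}=\lambda+\frac{F-y\cdot DF}{\sqrt{1+|DF|^2}}.$$

Regard this as a linear elliptic equation $a^{ij}(y)F_{ij}=\varphi(y)$, whose coefficients and right side are smooth functions of $(y,F,DF)$ and hence are $C^1$. A $C^2$ solution of such an equation is $C^{\ell+2,\alpha}$ whenever the coefficients and right side are $C^{\ell,\alpha}$, for $\ell\ge0$ and $0<\alpha<1$ [7, Lemma 6.16 and Theorem 6.17]. By induction, $F$ is smooth.

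So $\Sigma$ is a smooth compact embedded $\lambda$-hypersurface. It is obtained by rotating a simple arc that meets the axis exactly at its two endpoints, so it is diffeomorphic to $\mathbb S^n$.

**Mean convexity.** By (2), $H>\lambda$ at $x=0$ and on $[p,b)$, because $x\sin\theta\le0$ there. At the pole, $H=\lambda+b$. It remains to consider a minimum of $H$ attained in $(0,p)$. Differentiating the right side of (2), at such a point we have

$$0=H'=-\theta'\,(u\sin\theta+x\cos\theta).$$

The factor in parentheses is positive on $(0,p)$. So $\theta'=0$ at that point, and there $H=m\cos\theta/u>0$. Hence $H>0$ on all of $\Sigma$.

**Non-roundness.** At $x=0$ the principal curvatures are $1/\delta_*>0$ and $\kappa=-g(\delta_*)<0$. So $\Sigma$ is not convex. By the Gauss equation it has a negative sectional curvature, so it is not isometric to a round sphere. ∎

## References

[1] H. Berestycki, P.-L. Lions and L. A. Peletier, *An ODE approach to the existence of positive solutions for semilinear problems in $\mathbb R^N$*, Indiana Univ. Math. J. 30 (1981), 141–157.

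[2] S. Brendle, *Embedded self-similar shrinkers of genus 0*, Ann. of Math. 183 (2016), 715–728.

[3] Q.-M. Cheng, J. Lai and G. Wei, *Examples of compact embedded convex λ-hypersurfaces*, J. Funct. Anal. 286 (2024), 110211.

[4] Q.-M. Cheng, J. Lai and G. Wei, *Examples of compact embedded mean convex λ-hypersurfaces*, arXiv:2603.29371.

[5] Q.-M. Cheng and G. Wei, *Complete λ-hypersurfaces of weighted volume-preserving mean curvature flow*, Calc. Var. Partial Differential Equations 57 (2018), 32.

[6] G. Drugan, *An immersed $S^2$ self-shrinker*, Trans. Amer. Math. Soc. 367 (2015), 3139–3159.

[7] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[8] P. Hartman, *Ordinary Differential Equations*, Wiley, 1964, Chapter XI.

[9] S. Heilman, *Symmetric convex sets with minimal Gaussian surface area*, Amer. J. Math. 143 (2021), 53–94.

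[10] W.-Y. Hsiang, *Generalized rotational hypersurfaces of constant mean curvature in the Euclidean spaces. I*, J. Differential Geom. 17 (1982), 337–356.

[11] G. Huisken, *Asymptotic behavior for singularities of the mean curvature flow*, J. Differential Geom. 31 (1990), 285–299.

[12] M. McGonagle and J. Ross, *The hyperplane is the only stable, smooth solution to the isoperimetric problem in Gaussian space*, Geom. Dedicata 178 (2015), 277–296.

[13] M. Qi, *Examples of topological sphere λ-self-expander*, arXiv:2610.10634.
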